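\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\H{\mathcal H^{n-1}}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\a{\alpha}
\def\l{\lambda}
\def\de{\delta}
\def\om{\omega}
\def\per{{\rm Per}}
\def\spt{{\rm spt}\,}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The fission threshold with nonlocal perimeter]{The fission threshold of liquid drops\\ with nonlocal perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize an $s$-perimeter plus a Riesz repulsion under a volume constraint. Let $m_*$ be the volume at which one ball has the same energy as two distant balls of half the volume. We prove that balls are the only minimizers up to $m_*$, and that there is no minimizer beyond $m_*$, in two regimes. The first covers every dimension and every $s\in(0,1]$, provided the Riesz kernel decays slowly enough, with a condition that does not depend on $s$. The second contains the Coulomb kernel in dimensions two and three for $s$ close to $1$. For all $s\in(0,1)$ and all Riesz exponents we also give an explicit volume below which balls are the only minimizers. This answers, for nonlocal perimeters, a question of Figalli, Fusco, Maggi, Millot and Morini. For $s\le1/2$ this volume is within a dimensional factor of the optimal one.
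\end{abstract}

\maketitle

\section{Introduction}

In \cite{FFMMM}, Figalli, Fusco, Maggi, Millot and Morini studied a version of Gamow's liquid drop model whose surface energy is the nonlocal perimeter of Caffarelli, Roquejoffre and Savin \cite{CRS}. For $n\ge2$, $s\in(0,1)$, $\a\in(0,n)$ and a measurable set $E\subset\R^n$, let
\[
P_s(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{n+s}}\,,\qquad V_\a(E):=\int_E\int_E\frac{dx\,dy}{|x-y|^{n-\a}}\,.
\]
We write $B_r$ for the ball of radius $r$ centered at the origin, $B:=B_1$, $\om_n:=|B|$, and $B[m]$ for a ball of volume $m$. Sets that differ by a null set are identified. We put
\[
\per_s:=a_s\,P_s\,,\qquad a_s:=\frac{1-s}{\om_{n-1}}\,,
\]
and we let $\per_1$ be the classical perimeter, which is the limit of $\per_s$ on smooth sets as $s\to1$. The problem is
\begin{equation}\label{problem}
e(m):=\inf\big\{\E(E):|E|=m\big\}\,,\qquad \E:=\per_s+V_\a\,.
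\end{equation}

The basic question is for which volumes a ball solves \eqref{problem}, and what happens for the others. One ball has higher energy than two distant balls of half the volume as soon as $m$ exceeds
\begin{equation}\label{mstar}
m_*:=\om_n\bigg(\frac{2^{s/n}-1}{1-2^{-\a/n}}\,\frac{\per_s(B)}{V_\a(B)}\bigg)^{n/(s+\a)}\,.
\end{equation}
We say that $(s,\a)\in(0,1]\times(0,n)$ has the \emph{fission property} if
\begin{itemize}
\item[(F1)] for $m\le m_*$, the minimizers in \eqref{problem} are exactly the balls of volume $m$;
\item[(F2)] for $m>m_*$, there is no minimizer in \eqref{problem}.
\end{itemize}
For $n=3$, $s=1$ and $\a=2$ this was conjectured by Choksi and Peletier \cite{CP}. For the classical perimeter, $s=1$, the following is known.

\smallskip\noindent
(a) Balls are the only minimizers of small volume \cite{KM1,KM2,BC,FFMMM}. There are no minimizers of large volume if $\a\ge n-2$ \cite{KM1,KM2,LO,FKN,FN}; see \cite{MPR} for the remaining range.\\
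(b) The fission property holds for $\a$ close to $n$. This is due to Kn\"upfer and Muratov \cite{KM1} for $n=2$ (see \cite{MZ} for an explicit range), and to Bonacini and Cristoferi \cite{BC} in general.\\
(c) It holds for the Coulomb kernel, by Chodosh and Gianocca \cite{CG} for $n=3$, $\a=2$, and by Luo and Wei \cite{LW} for $n=2$, $\a=1$. Gao and Zhang \cite{GZ} extended \cite{CG} to $\a$ close to $2$.

\smallskip
Much less is known for $s<1$. By \cite[Theorem 1.3]{FFMMM}, balls are the only minimizers below a non-explicit volume, which is uniform as long as $s$ and $\a$ stay away from $0$. Existence questions for more general kernels are studied in \cite{NO}. As far as we know, the exact threshold has not been determined for any $s<1$. Our first result does so for all $s$ at once.

\begin{theorem}\label{thm 1}
For every $n\ge2$ there is $\l_0(n)\in(0,1)$ such that $(s,\a)$ has the fission property whenever $s\in(0,1]$ and $\a\in(n-\l_0(n),n)$. For these exponents,
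\begin{equation}\label{formula}
e(m)=\min_{k\in\N}\,k\,\E\big(B[m/k]\big)\qquad\text{for every }m>0\,.
\end{equation}
\end{theorem}

\begin{remark}
The range of $\a$ does not shrink as $s\to0$. In this limit the regularity estimates behind \cite{FFMMM} degenerate, so the method of \cite{KM1,BC} is not available. By scaling, (F1) gives the quantitative isoperimetric inequality
\[
\per_s(E)-\per_s(B)\ge\Big(\frac{m_*}{\om_n}\Big)^{(s+\a)/n}\big(V_\a(B)-V_\a(E)\big)\qquad\text{whenever }|E|=|B|\,,
\]
with the best possible constant.
\end{remark}

The second result carries (c) over to nonlocal perimeters.

\begin{theorem}\label{thm 2}
For every $n\ge2$, the pairs with the fission property form a relatively open subset of $(0,1]\times(n-2,n)$, and \eqref{formula} holds on this subset. In particular, if $n\in\{2,3\}$, the fission property holds for all $(s,\a)$ close enough to $(1,n-1)$.
\end{theorem}

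We next turn to arbitrary exponents. In \cite[Remark 1.4]{FFMMM} the authors ask for explicit lower bounds on the volume up to which balls are minimizers. For $s<1$ there is a simple answer.

\begin{theorem}\label{thm 3}
If $n\ge2$, $s\in(0,1)$, $\a\in(0,n)$ and $|E|=|B|$, then
\begin{equation}\label{explicit}
V_\a(B)-V_\a(E)\le2^{s+\a}\big(P_s(E)-P_s(B)\big)\,.
\end{equation}
Consequently, balls are the only minimizers in \eqref{problem} whenever
\[
m<m_0:=\frac{\om_n}{2^n}\Big(\frac{1-s}{\om_{n-1}}\Big)^{n/(s+\a)}\,.
\]
If $s\le1/2$, then $m_*\le(11\sqrt n)^n\,m_0$.
\end{theorem}

Balls are not minimizers above $m_*$. So for $s\le1/2$ the radius of the largest minimizing ball is determined up to the factor $11\sqrt n$, uniformly as $s\to0$ and $\a\to0$.

\begin{remark}
These results do not solve \eqref{problem} in general. The ranges in Theorems \ref{thm 1} and \ref{thm 2} are perturbative and we do not compute them. The Coulomb case with an arbitrary $s\in(0,1)$ remains open. The volume $m_0$ tends to $0$ as $s\to1$, so Theorem \ref{thm 3} says nothing about the classical perimeter.
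\end{remark}

The proofs treat $\E$ as a single two-point energy, whose kernel is attractive at short range and repulsive at long range. In section \ref{sec explicit} we apply Riesz's rearrangement inequality to the attractive part of this kernel and obtain Theorem \ref{thm 3}. In section \ref{sec balls} we minimize over families of balls. In section \ref{sec drops} we reduce the fission property to the roundness of a class of sets that we call optimal drops, and we bound their diameter uniformly in $s\in(0,1]$. The main point there is a density estimate that survives the limit $s\to0$, where the isoperimetric inequality gains only a logarithm. Theorem \ref{thm 1} then follows in section \ref{sec 1} from a second application of Riesz's inequality. Theorem \ref{thm 2} is proved in section \ref{sec 2} by compactness, as in \cite{BC,GZ}, using the uniform regularity theory of \cite{FFMMM}.

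\section{Proof of Theorem \ref{thm 3}}\label{sec explicit}

We first recall three facts. For a function $k:(0,\infty)\to[0,\infty)$ let
\[
P_k(E):=\int_E\int_{E^c}k(|x-y|)\,dx\,dy\,,\qquad V_k(E):=\int_E\int_Ek(|x-y|)\,dx\,dy\,.
\]
If $k(|\cdot|)\in L^1(\R^n)$ and $|E|<\infty$, then $P_k(E)+V_k(E)=|E|\int_{\R^n}k(|z|)\,dz$. If $k$ is non-increasing and $|E|=|B|$, Riesz's inequality \cite[Theorem 3.7]{LL} gives
\begin{equation}\label{riesz}
V_k(E)\le V_k(B)\,,\qquad P_k(E)\ge P_k(B)\,.
\end{equation}
For non-integrable $k$, the second inequality follows by truncating $k$ and using monotone convergence. Next, for $s\in(0,1]$ and $0<|E|<\infty$,
\begin{equation}\label{iso}
\per_s(E)\ge\per_s\big(B[|E|]\big)\,,\qquad\text{with equality only if $E$ is a ball}\,;
\end{equation}
see \cite{FS} for $s<1$. Finally, by \cite[Lemma B.1]{FFMMM},
\begin{equation}\label{convex}
\per_s(E\cap H)\le\per_s(E)\qquad\text{for every convex set }H\,.
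\end{equation}

We also need the energies of the unit ball. As a function of $r=|z|\in(0,2)$, the volume $|B\cap(B+z)|$ has derivative $-\om_{n-1}(1-r^2/4)^{(n-1)/2}$. Polar coordinates and an integration by parts give
\begin{equation}\label{ball}
P_s(B)=\frac{n\om_n\om_{n-1}}{s}\,J(s)\,,\qquad V_\a(B)=\frac{n\om_n\om_{n-1}}{\a}\,J(-\a)\,,
\end{equation}
where, for $\gamma<1$,
\[
J(\gamma):=\int_0^2\Big(1-\frac{r^2}4\Big)^{(n-1)/2}\frac{dr}{r^\gamma}
=2^{-\gamma}\,\frac{\Gamma(\frac{1-\gamma}2)\,\Gamma(\frac{n+1}2)}{\Gamma(\frac{n+2-\gamma}2)}\,.
\]

\begin{proof}[Proof of Theorem \ref{thm 3}]
\emph{Step one: proof of \eqref{explicit}.} Let $b:=2^{-s-\a}$ and
\[
k(r):=r^{-n-s}-b\,r^{\a-n}=r^{-n-s}\big(1-(r/2)^{s+\a}\big)\,,\qquad \mu(r):=\min\{r^{-n-s},\,b\,r^{\a-n}\}\,.
\]
Let $k_+$ and $k_-$ be the positive and negative parts of $k$. Then $r^{-n-s}=k_++\mu$ and $b\,r^{\a-n}=k_-+\mu$. Moreover $\mu(|\cdot|)\in L^1(\R^n)$, because $s,\a>0$. Hence
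\[
P_s(E)+b\,V_\a(E)=P_{k_+}(E)+V_{k_-}(E)+|E|\int_{\R^n}\mu(|z|)\,dz\,.
\]
The function $k_+$ is non-increasing, so $P_{k_+}(E)\ge P_{k_+}(B)$ by \eqref{riesz}. The function $k_-$ vanishes on $(0,2]$, so $V_{k_-}(E)\ge0=V_{k_-}(B)$. This proves \eqref{explicit}.

\medskip\noindent
\emph{Step two: minimality of balls.} Let $|E|=|B|$ and $\om_nR^n<m_0$, that is, $R^{s+\a}<a_s2^{-s-\a}$. By scaling and \eqref{explicit},
\[
\E(RE)-\E(B_R)\ge R^{n-s}\big(a_s-(2R)^{s+\a}\big)\big(P_s(E)-P_s(B)\big)\,.
\]
By \eqref{iso}, the right-hand side is positive unless $E$ is a ball.

\medskip\noindent
\emph{Step three: comparison with $m_*$.} By \eqref{mstar} and \eqref{ball},
\[
\Big(\frac{m_*}{m_0}\Big)^{(s+\a)/n}=\frac{\Phi(s)}{\Phi(-\a)}\,,\qquad
\Phi(\gamma):=2^\gamma J(\gamma)\int_0^12^{\gamma t/n}\,dt\,.
\]
Let $\psi=\Gamma'/\Gamma$. This function is concave, and it satisfies $\psi(x)\le\log x$ and $\psi(1/4)>-4.23$. So for $\gamma\le1/2$ and $n\ge2$,
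\begin{align*}
(\log\Phi)'(\gamma)&\le\frac{\log2}n+\frac12\Big(\psi\Big(\frac{n+2-\gamma}2\Big)-\psi\Big(\frac{1-\gamma}2\Big)\Big)\\
&\le\frac{\log2}2+\frac12\Big(\log\frac{2n+3}4+4.23\Big)\le\log(11\sqrt n)\,.
\end{align*}
Integrating over $(-\a,s)$ gives $m_*\le(11\sqrt n)^nm_0$.
\end{proof}

\section{Families of balls}\label{sec balls}

From now on we write $\l:=n-\a$, and we assume that
\begin{equation}\label{range}
s\in(0,1]\,,\qquad n-2+\de\le\a<n\,,
\end{equation}
for a fixed $\de\in(0,1]$. In particular $\a\ge\de$. In this section and the next, positive constants $c$ and $C$ depend only on $n$ and $\de$.

We choose the unit of length so that, among balls, $B$ has the least energy per unit volume. Let
\[
\kappa:=\frac{s\,\per_s(B)}{|B|}\,,\qquad \beta:=\frac{s\,\per_s(B)}{\a\,V_\a(B)}\,,\qquad \F:=\per_s+\beta\,V_\a\,.
\]
By \eqref{ball}, $\kappa=n(1-s)J(s)$ for $s<1$, while $\kappa=n$ for $s=1$. Also $\beta=\kappa/(n\om_{n-1}J(-\a))$. Therefore
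\begin{equation}\label{kappa}
c\le\kappa\le C\,,\qquad c\le\beta\le C\,.
\end{equation}
If $t^{s+\a}=\beta$, then $\E(tE)=t^{n-s}\F(E)$. So it suffices to prove (F1), (F2) and \eqref{formula} for $\F$. The threshold $m_*$ is then replaced by $\mu_*:=|B|\rho_*^n$, where
\[
\rho_*^{s+\a}=\frac{\a\,(2^{s/n}-1)}{s\,(1-2^{-\a/n})}\,.
\]
For $x>0$ we have $\log2<(2^x-1)/x<2^x\log2$ and $2^{-x}\log 2<(1-2^{-x})/x<\log2$. It follows that
\begin{equation}\label{rhostar}
1<\rho_*<2^{1/n}\,.
\end{equation}

Let $f(m):=\F(B[m])$, with $f(0):=0$. If $m=|B|\rho^n$, then
\begin{equation}\label{f}
f(m)=\kappa\,m\Big(\frac1s+\chi(\rho)\Big)\,,\qquad\chi(\rho):=\ell(\rho)+\frac{\rho^\a}\a\,,\qquad\ell(\rho):=\frac{\rho^{-s}-1}s\,.
\end{equation}
The function $\ell$ is decreasing, and $\chi\ge\chi(1)>0$. We set
\[
\phi(m):=\min_{k\in\N}\,k\,f(m/k)\,.
\]
For $s=1$, versions of the next lemma can be found in \cite{BC,FN,LW}.

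\begin{lemma}\label{lemma partition}
For all $m_1,\dots,m_N\ge0$ we have $\sum_if(m_i)\ge\phi(\sum_im_i)$. In particular, $\phi$ is subadditive. Moreover, $\phi(m)=f(m)$ if and only if $m\le\mu_*$.
\end{lemma}

\begin{proof}
\emph{Step one.} Let $a:=s/n$ and $b:=\a/n$, and for $t\in[0,1/2]$ let
\[
X(t):=\frac{t^{1-a}+(1-t)^{1-a}-1}{2^a-1}\,,\qquad Y(t):=\frac{1-t^{1+b}-(1-t)^{1+b}}{1-2^{-b}}\,.
\]
We claim that $X>Y$ on $(0,1/2)$. For $p>0$ and $t\in(0,1/2)$, let $S_p(t):=t^{-p}+(1-t)^{-p}$ and $w:=t^{-p}/S_p(t)>1/2$. Then
\[
-(\log S_p)'(t)=p\,\Big(\frac wt-\frac{1-w}{1-t}\Big)\,.
\]
This quantity is positive and strictly increasing in $p$, since $w$ increases with $p$. Now $X''$ and $Y''$ are negative multiples of $S_{1+a}$ and $S_{1-b}$ respectively. So $X''/Y''$ is strictly decreasing. Hence $h:=X-Y$ has a second derivative that changes sign at most once, and only from negative to positive.

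Since $h(0)=h(1/2)=h'(1/2)=0$, the sign does change, at some $t_0\in(0,1/2)$. Strict convexity gives $h>0$ on $[t_0,1/2)$. Concavity then gives $h>0$ on $(0,t_0]$.

\medskip\noindent
\emph{Step two.} The function $f$ is a positive combination of $m^{1-a}$ and $m^{1+b}$. So for $M>0$ there are $p,q>0$ such that
\[
f(tM)+f((1-t)M)-f(M)=p\,X(t)-q\,Y(t)\,,\qquad p-q=2f(M/2)-f(M)\,.
\]
Since $0\le Y\le1$, step one gives, for $t\in(0,1/2)$,
\begin{equation}\label{two}
f(tM)+f((1-t)M)>\min\{f(M),\,2f(M/2)\}\,.
\end{equation}
Minimize $\sum_{i\le N}f(m_i)$ over $m_i\ge0$ with a given sum. By \eqref{two}, the positive entries of a minimizer are all equal. This proves the first assertion.

By the definition of $\mu_*$, we have $f(M)\le2f(M/2)$ if and only if $M\le\mu_*$. So $\phi(m)<f(m)$ for $m>\mu_*$. For $m\le\mu_*$, \eqref{two} shows that merging two balls never increases the energy, and so $\phi(m)=f(m)$.
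\end{proof}

We now fix the constant
\begin{equation}\label{Lambda}
\Lambda:=\kappa\Big(\frac1s+\frac6\de\Big)\,.
\end{equation}
It diverges as $s\to0$. What matters below is that $\Lambda-\per_s(B)/|B|$ stays bounded.

\begin{lemma}\label{lemma lip}
If $m\ge|B|$ and $m'\ge0$, then $\phi(m)\le\phi(m')+\Lambda\,(m-m')_+$.
\end{lemma}

\begin{proof}
Since $\phi$ is increasing, we may assume $m'<m$. If $M\ge|B|/2$ and $k=\lceil M/|B|\rceil$, then $|B|/2\le M/k\le|B|$. On the corresponding range of radii we have $\ell\le1$. By \eqref{f},
\begin{equation}\label{phiup}
\phi(M)\le\kappa M\Big(\frac1s+\frac2\de\Big)\qquad\text{for }M\ge\frac{|B|}2\,.
\end{equation}
Also $\phi(m')\ge\kappa m'/s$. If $m'\le m/2$, then $m\le2(m-m')$, and the lemma follows.

Otherwise $m=tm'$ with $1<t<2$, and $m'\ge|B|/2$. Let $k$ be optimal for $\phi(m')$, and let $\rho$ be the radius of $B[m'/k]$. By \eqref{phiup}, $\chi(\rho)\le2/\de$. Since $2k$ balls do no better than $k$, we have $\rho\le\rho_*$, so that $\rho^\a/\a\le2/\de$ by \eqref{rhostar}. Finally, $\chi(t^{1/n}\rho)\le\chi(\rho)+(t-1)\rho^\a/\a$. Hence
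\[
\phi(m)-\phi(m')\le kf(m/k)-kf(m'/k)\le\kappa\,(m-m')\Big(\frac1s+\frac2\de+\frac{2t}\de\Big)\le\Lambda\,(m-m')\,.\qedhere
\]
\end{proof}

\section{Uniform estimates for optimal drops}\label{sec drops}

We call a set $E$ with $0<|E|<\infty$ an \emph{optimal drop} if
\begin{equation}\label{drop}
\F(E)\le\sum_j\F(F_j)+\Lambda\Big(|E|-\sum_j|F_j|\Big)_+
\end{equation}
for every finite, possibly empty, family $(F_j)$ of sets of finite measure. Such a set minimizes $\F$ among sets of its own volume. We denote by $\spt E$ the set of points $x$ such that $|E\cap B_r(x)|>0$ for all $r>0$.

\begin{lemma}\label{lemma diam}
There are $\eta,D>0$, depending only on $n$ and $\de$, with the following property. Let $0<|E|<\infty$, and suppose that \eqref{drop} holds for all families of at most two subsets of $E$. Then
\[
\eta\le|E|\le C\,,\qquad {\rm diam}(\spt E)\le D\,.
\]
\end{lemma}

The outline of the proof follows the nonexistence arguments of \cite{KM2,LO,FN}. Step one refines the De Giorgi iteration of \cite{CRS,FFMMM}, and the averaging over hyperplanes in step three comes from \cite{FKN}.

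\begin{proof}
The empty family gives $\F(E)\le\Lambda|E|<\infty$. Let $F=E\cap H$, where $H$ is a ball or a half-space. By \eqref{convex}, $F$ and $E\setminus F$ have finite energy, and we can define
\[
I(F):=\tfrac12\big(\F(F)+\F(E\setminus F)-\F(E)\big)\,.
\]
Testing \eqref{drop} with $(F,E\setminus F)$, and then with $E\setminus F$ alone, we get
\begin{equation}\label{tests}
I(F)\ge0\,,\qquad \F(F)\le2I(F)+\Lambda|F|\,.
\end{equation}
If $s<1$, then
\[
I(F)=\int_F\int_{E\setminus F}K(|x-y|)\,dx\,dy\,,\qquad K(r):=a_sr^{-n-s}-\beta r^{-\l}\,.
\]
By \eqref{ball}, $a_s/\beta=J(-\a)/J(s)<2^{s+\a}$. So, with $\bar r:=2^{1+1/\de}$,
\begin{equation}\label{sign}
K(r)<0\quad\text{for }r\ge2\,,\qquad K(r)\le-\frac\beta2\,r^{-\l}\quad\text{for }r\ge\bar r\,.
\end{equation}
If $s=1$, then for almost every $H$ in a family of concentric balls or of parallel half-spaces,
\begin{equation}\label{local}
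I(F)=\H(E\cap\partial H)-\beta\int_F\int_{E\setminus F}\frac{dx\,dy}{|x-y|^\l}\,.
\end{equation}

\medskip\noindent
\emph{Step one.} We find $\eta>0$ such that
\begin{equation}\label{density}
|E\cap B_1(x)|\ge\eta\qquad\text{for every }x\in\spt E\,.
\end{equation}
Fix $x\in\spt E$, and let $F_t:=E\cap B_t(x)$ and $u(t):=|F_t|>0$. Let $0<h<r\le1$. We claim that
\begin{equation}\label{average}
\frac1h\int_{r-h}^rI(F_t)\,dt\le C_1\big(\ell(h)+2\big)u(r)\,,\qquad C_1:=\frac{n\om_n}{\om_{n-1}}\ge1\,.
\end{equation}
For $s=1$ this follows from \eqref{local} and the coarea formula, since $\ell(h)+1=1/h$. For $s<1$, let $y\in F_t$ and $d:=t-|y-x|\in(0,1]$. By \eqref{sign},
\[
\int_{E\setminus F_t}K(|y-z|)\,dz\le a_s\,n\om_n\int_d^2\frac{d\tau}{\tau^{1+s}}\le a_s\,n\om_n\big(\ell(d)+1\big)\,.
\]
The repulsion has absorbed the tail of the attractive kernel, which would otherwise contribute a term of order $1/s$. Now integrate in $y$ and $t$. Since $\ell+1$ is positive and decreasing on $(0,1]$, the left-hand side of \eqref{average} is at most
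\[
a_s\,n\om_n\,u(r)\,\frac1h\int_0^h\big(\ell(\tau)+1\big)\,d\tau=a_s\,n\om_n\,u(r)\Big(\frac{\ell(h)+1}{1-s}+1\Big)\,.
\]
This proves \eqref{average}.

Let $\rho_t$ be defined by $u(t)=|B|\rho_t^n$. By \eqref{iso}, $\F(F_t)\ge\kappa\,u(t)\rho_t^{-s}/s$. So \eqref{Lambda} and \eqref{tests} give
\begin{equation}\label{gain}
\kappa\,u(t)\Big(\ell(\rho_t)-\frac6\de\Big)\le2I(F_t)\,.
\end{equation}
Using \eqref{kappa}, choose $N=N(n,\de)\ge1$ such that
\[
\kappa\Big(NL-\frac6\de\Big)\ge4C_1(L+2)\qquad\text{for every }L\ge\log2\,.
\]
The function $\tau\mapsto\ell(e^{-\tau})$ is convex, vanishes at $0$, and has derivative $1$ there. Hence, for $h\le1/2$,
\[
\ell(h)\ge\log2\,,\qquad \ell(h^N)\ge N\ell(h)\,.
\]
If in addition $u(r)\le|B|h^{Nn}$, then $\ell(\rho_t)\ge N\ell(h)$ for all $t\le r$. Averaging \eqref{gain} over $(r-h,r)$ and using \eqref{average}, we obtain
\begin{equation}\label{halving}
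u(r)\le|B|\,h^{Nn}\quad\Longrightarrow\quad u(r-h)\le\frac{u(r)}2\,.
\end{equation}

Let $h_k:=2^{-k/(Nn)}h_0$, where $h_0$ is fixed by the condition $\sum_{k\ge0}h_k=1/2$. Let $r_0:=1$, $r_{k+1}:=r_k-h_k$ and $\eta:=|B|h_0^{Nn}$. Suppose that $u(1)\le\eta$. By \eqref{halving} and induction,
\[
u(r_k)\le2^{-k}\eta=|B|h_k^{Nn}\qquad\text{for every }k\,.
\]
So $u(1/2)=0$, which contradicts $x\in\spt E$. This proves \eqref{density}, and in particular $|E|\ge\eta$.

\medskip\noindent
\emph{Step two.} We show that
\begin{equation}\label{length}
{\rm diam}(\spt E)\le\frac{4|E|}\eta\,.
\end{equation}
Let $x,y\in\spt E$, and let $j$ be an integer with $0\le4j\le|x-y|$. We claim that there is $x_j\in\spt E$ with $4j\le|x_j-x|\le4j+2$. For $j=0$ take $x_0=x$. If the claim fails for some $j\ge1$, let $F:=E\cap B_{4j+1}(x)$. Then $F$ and $E\setminus F$ have positive measure and lie at distance at least $2$ from each other. By \eqref{sign}, or by the additivity of the perimeter if $s=1$, we get $I(F)<0$. This contradicts \eqref{tests}.

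The balls $B_1(x_j)$ are disjoint and there are at least $|x-y|/4$ of them. So \eqref{length} follows from \eqref{density}.

\medskip\noindent
\emph{Step three.} We bound $|E|$ from above. For a unit vector $\nu$, take $F=E\cap\{x\cdot\nu<t\}$ in the first inequality of \eqref{tests}. Integrate over $t\in\R$ and average over $\nu$. If $s<1$, the integrals converge absolutely because $E$ is bounded, and we find
\[
\int_E\int_E|x-y|\,K(|x-y|)\,dx\,dy\ge0\,.
\]
By \eqref{sign}, this gives
\[
\frac\beta2\int_E\int_E|x-y|^{1-\l}\,dx\,dy\le a_s|E|\int_{B_{\bar r}}\frac{dz}{|z|^{n+s-1}}\le C_1\,\bar r\,|E|\,.
\]
If $s=1$, the same integration of \eqref{local} gives this bound with another constant. In both cases, by \eqref{kappa},
\[
\int_E\int_E|x-y|^{1-\l}\,dx\,dy\le C\,|E|\,.
\]

The pairs in $E\times E$ with $|x-y|\ge1$ have measure at least $|E|(|E|-|B|)$. By \eqref{range}, $1-\l\ge\de-1$. So by \eqref{length} the integrand is at least $(4|E|/\eta)^{\de-1}$ on these pairs. Thus $|E|-|B|\le C|E|^{1-\de}$, which gives $|E|\le C$. The bound on the diameter now follows from \eqref{length}.
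\end{proof}

The next proposition uses families of non-interacting sets, in the spirit of the generalized minimizers of \cite{KMN,NP}.

\begin{proposition}\label{prop reduction}
Under \eqref{range}, the pair $(s,\a)$ has the fission property if and only if every optimal drop is a ball. In this case $\inf\{\F(E):|E|=m\}=\phi(m)$ for every $m>0$, that is, \eqref{formula} holds.
\end{proposition}

\begin{proof}
Optimal drops are volume-constrained minimizers, so the fission property implies that they are balls. Conversely, assume that every optimal drop is a ball.

\medskip\noindent
\emph{Step one: existence of an optimal family.} Fix $m\ge|B|$. For a sequence of sets $\mathbf E=(E_i)_{i\in\N}$ let
\[
\G(\mathbf E):=\sum_i\F(E_i)+\Lambda\Big(m-\sum_i|E_i|\Big)_+\,.
\]
Let $g_R$ be the infimum of $\G$ over sequences of subsets of $B_R$. Clearly $g_R\le\Lambda m$.

We show that $g_R$ is attained. Along a minimizing sequence, order the sets by decreasing volume. By \eqref{iso}, the sums $\sum_i|E_i|^{1-s/n}$ are bounded. So $|E_i|$ is bounded by a fixed multiple of $i^{-n/(n-s)}$, which is summable. Subsets of $B_R$ with bounded $\per_s$ are relatively compact in $L^1$, and $\F$ is lower semicontinuous. A diagonal argument, with dominated convergence for the total volume, produces a minimizer.

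Replacing a member $E_i$ of a minimizer by sets $F_j$ raises the penalty by at most $\Lambda(|E_i|-\sum_j|F_j|)_+$. So every non-null member satisfies the hypotheses of Lemma \ref{lemma diam}. Hence only finitely many members are non-null, and each of them can be translated into $B_D$. This shows that $g_R=g_D$ for every $R\ge D$.

Now let $\mathbf F$ be any finite family of sets of finite measure. Intersect its members with $B_R$, use \eqref{convex}, and let $R\to\infty$. We obtain $\G(\mathbf F)\ge g_D$. Therefore the non-null members of a minimizer for $g_D$ satisfy \eqref{drop} for all finite families. They are optimal drops, and so they are balls.

\medskip\noindent
\emph{Step two: the value of the infimum.} Let $m'$ be the total volume of these balls. If $|E|=m\ge|B|$, then step one and Lemmas \ref{lemma partition} and \ref{lemma lip} give
\[
\F(E)\ge g_D\ge\phi(m')+\Lambda(m-m')_+\ge\phi(m)\,.
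\]
By \eqref{rhostar}, this applies to $m=\mu_*$. So balls are minimizers at volume $\mu_*$.

If $|E|=m<\mu_*$, let $t:=(\mu_*/m)^{1/n}>1$. Then
\[
\F(E)=t^{-n-\a}\,\F(tE)+\big(t^{s-n}-t^{-n-\a}\big)\per_s(tE)\,.
\]
Both terms on the right are minimized by balls, and the second one only by balls. So balls are the only minimizers for $m<\mu_*$.

We have shown that $\F(E)\ge\phi(|E|)$ for every $E$ of finite measure. Unions of distant equal balls show that $\phi(m)$ is the infimum.

\medskip\noindent
\emph{Step three: minimizers of volume $m\ge\mu_*$.} Let $E$ be such a minimizer. Let $(F_j)$ be a finite family of total volume $m'$. By Lemma \ref{lemma lip}, the subadditivity of $\phi$ and step two,
\[
\F(E)=\phi(m)\le\sum_j\phi(|F_j|)+\Lambda(m-m')_+\le\sum_j\F(F_j)+\Lambda(m-m')_+\,.
\]
So $E$ is an optimal drop, hence a ball. Then $f(m)=\phi(m)$, and Lemma \ref{lemma partition} forces $m=\mu_*$. This proves (F1) and (F2).
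\end{proof}

\section{Proof of Theorem \ref{thm 1}}\label{sec 1}

We take $\de=1$, so that $0<\l\le1$ and all constants depend only on $n$. By Proposition \ref{prop reduction}, it is enough to show that optimal drops are balls when $\l$ is small. We use the Coulomb energy $V_{n-1}$ as an intermediary between $V_\a$ and $\per_s$.

\begin{proof}[Proof of Theorem \ref{thm 1}]
\emph{Step one.} There is $C_2=C_2(n)$ such that, for every $s\in(0,1]$ and $|E|=|B|$,
\begin{equation}\label{coulomb}
V_{n-1}(B)-V_{n-1}(E)\le C_2\big(\per_s(E)-\per_s(B)\big)\,.
\end{equation}
For $s\le1/2$ this is \eqref{explicit} with $\a=n-1$, and $C_2=2^{n+1}\om_{n-1}$ works. For $s>1/2$ we use \cite[Theorem 1.3]{FFMMM}. It gives a volume $m_1=m_1(n)\le|B|$ at which balls minimize $\per_s+V_{n-1}$ for all $s\in(1/2,1]$. After scaling, this is \eqref{coulomb} with the constant $(|B|/m_1)^{(s+n-1)/n}\le|B|/m_1$.

\medskip\noindent
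\emph{Step two.} Let $|E|=|B|$ and ${\rm diam}(\spt E)\le L$, where $L\ge2$. We claim that
\begin{equation}\label{compare}
V_\a(B)-V_\a(E)\le\l\,L\,\big(V_{n-1}(B)-V_{n-1}(E)\big)\,.
\end{equation}
The function $k(r):=\l L^{1-\l}r^{-1}-r^{-\l}$ satisfies
\[
k'(r)=\l r^{-2}\big(r^{1-\l}-L^{1-\l}\big)\le0\qquad\text{on }(0,L]\,.
\]
So \eqref{riesz} applies to $(k-k(L))1_{(0,L]}$. All distances within $E$ and within $B$ are at most $L$, and the constant $k(L)$ contributes the same amount for both sets. Thus
\[
\l L^{1-\l}V_{n-1}(E)-V_\a(E)\le\l L^{1-\l}V_{n-1}(B)-V_\a(B)\,.
\]
Since $V_{n-1}(E)\le V_{n-1}(B)$, this implies \eqref{compare}.

\medskip\noindent
\emph{Step three.} Write an optimal drop as $\rho E$, with $|E|=|B|$. By Lemma \ref{lemma diam}, $c\le\rho\le C$ and ${\rm diam}(\spt E)\le L$ for some $L=L(n)\ge2$. We have $\F(\rho E)\le\F(B_\rho)$. Combining this with \eqref{kappa}, \eqref{compare} and \eqref{coulomb}, we get
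\[
\per_s(E)-\per_s(B)\le\beta\rho^{s+\a}\big(V_\a(B)-V_\a(E)\big)\le C_3\,\l\,\big(\per_s(E)-\per_s(B)\big)\,,
\]
where $C_3=C_3(n)>1$. The left-hand side is finite and non-negative. If $\l<\l_0(n):=1/C_3$, it must vanish, and then $E$ is a ball by \eqref{iso}.
\end{proof}

\section{Proof of Theorem \ref{thm 2}}\label{sec 2}

We need three known results. In the first two, $s_j\in(0,1]$ converges to $\bar s\in(0,1]$, and the sets $E_j$ lie in a fixed ball.

\smallskip\noindent
(R1) If $\per_{s_j}(E_j)$ is bounded, then a subsequence of $E_j$ converges in measure to a set $E$, and along it $\per_{\bar s}(E)\le\liminf_j\per_{s_j}(E_j)$. See \cite[Theorems 1 and 2]{ADPM} and the proof of \cite[Theorem 3.3]{FFMMM}.

\smallskip\noindent
(R2) Suppose that $|E_j\Delta B|\to0$, and that there is $\Lambda_1$ independent of $j$ such that
\begin{equation}\label{almost}
\per_{s_j}(E_j)\le\per_{s_j}(F)+\Lambda_1|E_j\Delta F|\qquad\text{for every bounded }F\,.
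\end{equation}
Then $\partial E_j=\{(1+u_j(x))x:x\in\partial B\}$ for $j$ large, with $\|u_j\|_{C^1(\partial B)}\to0$. See \cite[Corollary 3.6]{FFMMM}, and \cite[Theorem 26.6]{Ma} when $s_j=1$.

\smallskip\noindent
(R3) Let $\beta_\star:=\frac{n+s}{n-\a}\,\beta$ and $0<b<\beta_\star$. There is $\varepsilon_0(n)>0$ with the following property. Suppose that $|E|=|B|$, that $E$ has barycenter $0$, and that $\partial E=\{(1+u(x))x:x\in\partial B\}$ with
\[
0<\|u\|_{C^1(\partial B)}<(1-b/\beta_\star)\,\varepsilon_0(n)\,.
\]
Then $\per_s(E)+bV_\a(E)>\per_s(B)+bV_\a(B)$. See \cite[Theorem 8.1 and Remark 8.2]{FFMMM}.

\begin{proof}[Proof of Theorem \ref{thm 2}]
Let $(\bar s,\bar\a)\in(0,1]\times(n-2,n)$ have the fission property. Fix $\de\in(0,1]$ with $\bar\a>n-2+\de$. By Proposition \ref{prop reduction}, \eqref{formula} holds at $(\bar s,\bar\a)$, and it remains to exclude the following situation. There are exponents $(s_j,\a_j)\to(\bar s,\bar\a)$ satisfying \eqref{range}, and corresponding optimal drops $G_j$ that are not balls.

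A subscript $j$ or a bar will indicate the exponents to which $\F$, $\beta$, $\Lambda$, $f$, $\phi$ and $\rho_*$ refer. After a translation we write $G_j=\rho_jE_j$, where $|E_j|=|B|$ and $E_j$ has barycenter $0$. By Lemma \ref{lemma diam}, the sets $E_j$ lie in a fixed ball, and we may assume that $\rho_j\to\rho\in(0,\infty)$.

\medskip\noindent
\emph{Step one: the limit is a ball.} Testing \eqref{drop} with $k$ equal balls gives
\[
\F_j(G_j)\le k\,f_j(|G_j|/k)\qquad\text{for every }k\in\N\,.
\]
By (R1), a subsequence of $E_j$ converges in measure to a set $E$ with $|E|=|B|$ and barycenter $0$. The Riesz energies converge by dominated convergence. By \eqref{ball}, $\beta_j\to\bar\beta$ and $f_j\to\bar f$ locally uniformly. Hence $\bar\F(\rho E)\le\bar\phi(|\rho E|)$, which means that $\rho E$ is a minimizer for the limit exponents. By the fission property, $E=B$ and $\rho\le\bar\rho_*$.

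\medskip\noindent
\emph{Step two: the sets $E_j$ are nearly spherical.} Since $\bar s>0$, the constants $\Lambda_j$ are bounded. Let $F$ be a bounded set. If $|F|\le2|G_j|$, then
\[
V_{\a_j}(F)-V_{\a_j}(G_j)\le2|F\setminus G_j|\,\sup_x\int_F\frac{dy}{|x-y|^{n-\a_j}}\le C\,|F\setminus G_j|\,.
\]
So \eqref{drop} gives $\per_{s_j}(G_j)\le\per_{s_j}(F)+(\Lambda_j+C)|G_j\Delta F|$. If instead $|F|>2|G_j|$, then
\[
\per_{s_j}(G_j)\le\Lambda_j|G_j|\le\Lambda_j|G_j\Delta F|\,.
\]
After rescaling by $\rho_j$ we obtain \eqref{almost}. By (R2), $\partial E_j$ is the graph over $\partial B$ of a function $u_j$ with $\|u_j\|_{C^1(\partial B)}\to0$. Moreover $u_j\not\equiv0$, because $G_j$ is not a ball.

\medskip\noindent
\emph{Step three: conclusion.} The set $E_j$ minimizes $\per_{s_j}+b_jV_{\a_j}$ among sets of volume $|B|$, where $b_j:=\beta_j\rho_j^{s_j+\a_j}$. For $x\in(0,1)$ we have $2^x<1+x$ and $2^{-x}>1-x$. So step one and \eqref{rhostar} give
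\[
\lim_{j\to\infty}\frac{b_j}{\beta_{\star,j}}=\frac{n-\bar\a}{n+\bar s}\,\rho^{\bar s+\bar\a}\le\frac{n-\bar\a}{n+\bar s}\,2^{(\bar s+\bar\a)/n}<1\,.
\]
For $j$ large, (R3) then shows that $B$ has strictly smaller energy than $E_j$. This contradiction proves the first assertion of the theorem.

Finally, the pair $(1,n-1)$ has the fission property for $n=3$ by \cite{CG}, and for $n=2$ by \cite[Theorem 1.1]{LW}. Those papers put a factor $1/2$ in front of the Coulomb energy, which only changes the unit of length. This gives the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADPM} L. Ambrosio, G. De Philippis, L. Martinazzi, \emph{Gamma-convergence of nonlocal perimeter functionals}, Manuscripta Math. 134 (2011), 377--403.

\bibitem{BC} M. Bonacini, R. Cristoferi, \emph{Local and global minimality results for a nonlocal isoperimetric problem on $\R^N$}, SIAM J. Math. Anal. 46 (2014), 2310--2349.

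\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model}, arXiv:2608.11517.

\bibitem{CP} R. Choksi, M. A. Peletier, \emph{Small volume-fraction limit of the diblock copolymer problem: II. Diffuse-interface functional}, SIAM J. Math. Anal. 43 (2011), 739--763.

\bibitem{FFMMM} A. Figalli, N. Fusco, F. Maggi, V. Millot, M. Morini, \emph{Isoperimetry and stability properties of balls with respect to nonlocal energies}, Comm. Math. Phys. 336 (2015), 441--507.

\bibitem{FKN} R. L. Frank, R. Killip, P. T. Nam, \emph{Nonexistence of large nuclei in the liquid drop model}, Lett. Math. Phys. 106 (2016), 1033--1036.

\bibitem{FN} R. L. Frank, P. T. Nam, \emph{Existence and nonexistence in the liquid drop model}, Calc. Var. Partial Differential Equations 60 (2021), Paper No. 223.

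\bibitem{FS} R. L. Frank, R. Seiringer, \emph{Non-linear ground state representations and sharp Hardy inequalities}, J. Funct. Anal. 255 (2008), 3407--3430.

\bibitem{GZ} Z. Gao, C. Zhang, \emph{The sharp mass threshold for the three-dimensional Riesz liquid-drop model near the Coulomb exponent}, arXiv:2611.30329.

\bibitem{KM1} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term I: The planar case}, Comm. Pure Appl. Math. 66 (2013), 1129--1162.

\bibitem{KM2} H. Kn\"upfer, C. B. Muratov, \emph{On an isoperimetric problem with a competing nonlocal term II: The general case}, Comm. Pure Appl. Math. 67 (2014), 1974--1994.

\bibitem{KMN} H. Kn\"upfer, C. B. Muratov, M. Novaga, \emph{Low density phases in a uniformly charged liquid}, Comm. Math. Phys. 345 (2016), 141--183.

\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, second edition, American Mathematical Society, 2001.

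\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. 67 (2014), 1605--1617.

\bibitem{LW} S. Luo, J. Wei, \emph{On Gamow's liquid drop model in dimension two}, arXiv:2612.13277.

\bibitem{Ma} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{MPR} D. Mazzoleni, A. Pratelli, B. Ruffini, \emph{Some remarks on nonexistence in the Gamow liquid drop model}, arXiv:2610.16306.

\bibitem{MZ} C. B. Muratov, A. Zaleski, \emph{On an isoperimetric problem with a competing non-local term: quantitative results}, Ann. Global Anal. Geom. 47 (2015), 63--80.

\bibitem{NO} M. Novaga, F. Onoue, \emph{Existence of minimizers for a generalized liquid drop model with fractional perimeter}, Nonlinear Anal. 224 (2022), Paper No. 113078.

\bibitem{NP} M. Novaga, A. Pratelli, \emph{Minimisers of a general Riesz-type problem}, Nonlinear Anal. 209 (2021), Paper No. 112346.

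\end{thebibliography}

\end{document}
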